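\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{The two-loop $\rho$ parameter\\ in general multi-Higgs-doublet models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain a closed formula for $\Delta\rho$ at two loops, in the limit of vanishing gauge couplings. It holds for any number of scalar doublets and singlets, any renormalizable potential, and any fermions and Yukawa couplings. Neither alignment nor CP conservation is assumed, and the ultraviolet and infrared divergences are shown to cancel. In the Standard Model the formula gives the known $m_t^4$ term for arbitrary Higgs mass. In the aligned two-Higgs-doublet model we use it to compute a contribution of CP violation which is absent at one loop.
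\end{abstract}

\section{Introduction}

The parameter
\begin{equation}
\rho=G_{\rm NC}/G_{\rm CC}
\end{equation}
compares the neutral-current and charged-current Fermi couplings~\cite{veltman}. If only $SU(2)$ doublets and singlets have vacuum expectation values (VEVs), then
\begin{equation}
\Delta\rho\equiv 1-1/\rho
\label{def}
\end{equation}
is a pure loop effect. Its process-independent part, which is our subject, comes from the $W^\pm$ and $Z^0$ self-energies at zero momentum. After subtraction of its Standard Model (SM) value it is the oblique parameter $\alpha T$.

Grimus, Lavoura, Ogreid and Osland~\cite{GLOO} found the one-loop $\Delta\rho$ for arbitrary numbers of doublets and singlets. General one-loop formulae now exist also for the other oblique parameters~\cite{GLOO2} and for arbitrary fermions~\cite{AJL}. One loop is not always enough, however. Large mass splittings require large quartic couplings. Moreover, some couplings which break the custodial symmetry do not appear in the one-loop formula at all~\cite{KM}.

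When scalar or Yukawa couplings are large, the leading two-loop terms are those of the gaugeless limit, $g,g'\to0$ at fixed $g'/g$. They have been computed model by model: in the SM~\cite{BH,barbieri,FTJ}, in its minimal~\cite{MSSM} and next-to-minimal~\cite{NMSSM} supersymmetric extensions, and in the two-Higgs-doublet model (2HDM). The 2HDM calculation, due to Hessenberger and Hollik~\cite{HH}, is the one closest to ours. It includes the scalar and top-Yukawa couplings, and it assumes CP conservation, a $Z_2$ symmetry which is at most softly broken, and exact alignment. Beyond the gaugeless limit, $T$ was recently obtained at two loops for one $Z_2$-odd singlet~\cite{HMS}. For a general theory, the two-loop effective potential~\cite{martin} and scalar self-energies~\cite{self} are known. The latter determine $\rho$ in principle, through their slopes at the Goldstone poles~\cite{lytel,barbieri}, but we know of no general two-loop formula for $\Delta\rho$.

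Here we derive such a formula. It covers every model of~\cite{GLOO}, coupled to arbitrary fermions. We use the fact that the self-energies at zero momentum measure the response of the vacuum energy to a constant gauge field. This idea is familiar from the helicity modulus of statistical physics~\cite{FBJ}. It reduces the calculation to three vacuum diagrams.

Section~2 defines the model and states the result, with everything needed to evaluate it. Section~3 gives the derivation. In Section~4 we test the formula in the SM and apply it to the CP-violating 2HDM. Section~5 is a summary.

\section{The model and the two-loop result for $\Delta\rho$}

\subsection{The model}

We take a renormalizable $SU(2)\times U(1)$ theory whose vacuum conserves electric charge. Only doublets and singlets have VEVs. Larger scalar multiplets may be present if a symmetry keeps their VEVs at zero. We assume that every massless scalar is a Goldstone boson. All parameters are $\overline{\rm MS}$ parameters at a scale $Q$.

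Let $\varphi_i$ be the real mass eigenstates at the minimum of the tree-level potential, \emph{including} the Goldstone bosons, and let $z_i$ be their squared masses:
\begin{equation}
\cV=\tfrac12 z_i\varphi_i^2+\tfrac16h_{ijk}\varphi_i\varphi_j\varphi_k
+\tfrac1{24}\lambda_{ijkl}\varphi_i\varphi_j\varphi_k\varphi_l .
\end{equation}
Throughout, every index which is not free is summed. The fermions are left-handed Weyl fields $\psi$, with
\begin{equation}
-\mathcal L=\tfrac12\psi^T(M+y^i\varphi_i)\psi+{\rm H.c.}
\end{equation}

We need two $SU(2)$ generators, which we label $W$ and $Z$. They act on a doublet as $\tau_1$ and $\tau_3$, respectively. Each is represented on the scalars by a real antisymmetric matrix $\theta$, and on the fermions by a Hermitian matrix $t$:
\begin{equation}
\delta\varphi=\theta\,(\bar\varphi+\varphi),\qquad \delta\psi=it\psi ,
\end{equation}
where $\bar\varphi$ is the vector of VEVs. In the notation of~\cite{GLOO}, the charged and neutral components of the $k$th doublet are $(US^+)_k$ and $[v_k+(VS^0)_k]/\sqrt2$. The matrices $\theta$ are then the real forms of the maps
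\begin{equation}
\begin{array}{lll}
W:& S^+\mapsto iU^\dagger VS^0/\sqrt2,& S^0\mapsto-\sqrt2\,{\rm Im}(V^\dagger US^+),\\[1mm]
Z:& S^+\mapsto iU^\dagger US^+,& S^0\mapsto{\rm Im}(V^\dagger V)\,S^0 .
\end{array}
\label{dict}
\end{equation}

For the fermions we use the doubled matrices common in renormalization-group work~\cite{JO},
\begin{equation}
\cM=\begin{pmatrix}0&M^*\\M&0\end{pmatrix},\quad
Y^i=\begin{pmatrix}0&y^{i*}\\y^i&0\end{pmatrix},\quad
\cT=\begin{pmatrix}t&0\\0&-t^*\end{pmatrix}.
\end{equation}
They are Hermitian, and we write them in a basis where $\cM$ is diagonal. Its eigenvalues $m_a$ are the fermion masses, each taken \emph{with both signs}. We put $x_a=m_a^2$, and we reserve the indices $a,b,c,e$ for fermions. Gauge invariance implies
\begin{equation}
Y^i\theta_{ij}=i[\cT,Y^j],\qquad [\cT,Y^iY^i]=0 .
\label{inv}
\end{equation}

\subsection{The result}

With $\ell_x=\ln(x/Q^2)$, the loop functions are~\cite{FJJ,martin}
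\begin{align}
F(x,y)&=\frac{x+y}2-\frac{xy}{x-y}\ln\frac xy,\qquad J(x)=x(\ell_x-1),\label{J}\\
I(x,y,z)&=\sum_{\rm cyclic}\left\{\tfrac12(x-y-z)\ell_y\ell_z+2x\ell_x-\tfrac52x\right\}-\tfrac12\xi,\label{I}\\
L(x,y,z)&=J(x)J(y)-J(x)J(z)-J(y)J(z)+(x+y-z)I(x,y,z).\label{L}
\end{align}
The function $I$ is totally symmetric. For $x,y\le z$,
\[
\xi=\sqrt\Delta\left\{2\ln u_+\ln u_--\ln\frac xz\ln\frac yz
-2{\rm Li}_2(u_+)-2{\rm Li}_2(u_-)+\frac{\pi^2}3\right\},
\]
where $\Delta=x^2+y^2+z^2-2xy-2xz-2yz$ and $2zu_\pm=z\pm(x-y)-\sqrt\Delta$.

Square brackets with subscripts denote divided differences, taken at the squared masses of the fields named in the subscript:
\begin{equation}
[g]^x_{ab}=\frac{g(x_a)-g(x_b)}{x_a-x_b},\qquad
[g]^x_{abc}=\frac{[g]^x_{ac}-[g]^x_{bc}}{x_a-x_b}.
\end{equation}
They act only on the variable in the superscript. Thus $[g]^{x,z}_{ab,ij}$ is a difference in $x$ at $x_a,x_b$ and in $z$ at $z_i,z_j$. At equal or vanishing masses the limit is understood.

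Let $\kappa=1/(16\pi^2)$. Tadpoles shift the VEVs by $\kappa\,\delta v_k$, where $\delta v_k=0$ for a Goldstone boson and otherwise
\begin{equation}
\delta v_k=\left\{Y^k_{aa}m_aJ(x_a)-\tfrac12h_{kll}J(z_l)\right\}/z_k .
\end{equation}
We define
\begin{align}
\mu_{ij}&=h_{ijk}\delta v_k+\tfrac12\lambda_{ijkk}J(z_k),\qquad
\sigma_{ab}=Y^k_{ab}\delta v_k,\\
E_{ab}&=\left[(x-m_am_b)J(x)\right]^x_{ab},\\
f_{ij}(z)&=\mu_{ij}J(z)-\tfrac12h_{ikn}h_{jkn}I(z,z_k,z_n)
+Y^i_{ab}Y^j_{ba}\left(m_am_bI+\tfrac12L\right)(x_a,x_b,z),\label{f}
\end{align}
and four polynomials, in which $\eta=1/2$:
\begin{equation}
\begin{aligned}
\alpha&=m_c(x+m_am_b)-\eta x(m_a+m_b),\\
\beta&=m_c(m_a+m_b)-\eta(x+m_am_b),\\
\gamma&=m_am_bm_cm_e-\eta(m_am_by+m_cm_ex)+(2\eta-1)xy,\\
2\omega&=(1-\eta)(x+y-z_i)+m_am_e+m_bm_c-\eta(m_am_c+m_bm_e).
\end{aligned}
\label{poly}
\end{equation}

Our result is that, in the gaugeless limit and through two loops,
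\begin{equation}
\Delta\rho=\sqrt2\,G_F\left\{\kappa\left(K^{(1)}_W-K^{(1)}_Z\right)
+\kappa^2\left(K^{(2)}_W-K^{(2)}_Z\right)\right\}.
\label{rho}
\end{equation}
The subscript indicates which generator is to be inserted in
\begin{equation}
K^{(1)}=\tfrac12\theta_{ij}^2F(z_i,z_j)
-\tfrac12|\cT_{ab}|^2\left\{F(x_a,x_b)+(m_a-m_b)^2[J]^x_{ab}\right\}
\label{one}
\end{equation}
and in
\begin{subequations}\label{two}
\begin{align}
K^{(2)}={}&\theta_{il}\theta_{jl}\left\{[f_{ij}]^z_{ij}-[zf_{ij}]^z_{ijl}+\tfrac12\mu_{ij}\right\}\label{2a}\\
&+\tfrac14h_{ijk}h_{i'j'k}\theta_{ii'}\theta_{jj'}\left[L(x,y,z_k)\right]^{x,y}_{ii',jj'}\label{2b}\\
&+\cT_{ac}\cT_{cb}\left[2\sigma_{ba}\alpha J(x)
-Y^i_{be}Y^i_{ea}(2m_e\alpha I+\beta L)(x,x_e,z_i)\right]^x_{abc}\label{2c}\\
&-\cT_{ab}Y^i_{bc}\cT_{ce}Y^i_{ea}\left[(\gamma I+\omega L)(x,y,z_i)\right]^{x,y}_{ab,ce}\label{2d}\\
&-i\theta_{ij}Y^i_{ca}\cT_{ab}Y^j_{bc}\Big[z(x-m_am_b)I(x,z,x_c)\nonumber\\
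&\hspace{22mm}+\tfrac12\{(m_a+m_c)(m_b+m_c)-z\}L(x,z,x_c)\Big]^{x,z}_{ab,ij}\label{2e}\\
&-\tfrac12\tr(\cT^2Y^iY^i)J(z_i)
-\tfrac12E_{ab}\cT_{ab}\left(\cT Y^iY^i-2Y^i\cT Y^i\right)_{ba}.\label{2f}
\end{align}
\end{subequations}
Terms which are equal for $W$ and $Z$ have been dropped freely, so only the differences in~(\ref{rho}) are meaningful. If $i$ and $j$ are both Goldstone bosons, the sum~(\ref{f}) must be formed before the massless limit is taken.

With the help of~(\ref{dict}), the scalar part of~(\ref{one}) gives the first three sums in the general formula of~\cite{GLOO}. The other terms of that formula vanish in the gaugeless limit and may simply be added to~(\ref{rho}). The two-loop SM value, needed for the subtraction, is given in Section~4.1.

Without Yukawa couplings only lines~(\ref{2a}) and~(\ref{2b}) remain. If all scalars are doublets or singlets, then $\theta\theta^T$ is the same for $W$ and $Z$, and only the middle term of~(\ref{2a}) survives. The purely scalar two-loop correction to the formula of~\cite{GLOO} therefore consists of just two sums.

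Other renormalization schemes are reached by re-expanding~(\ref{one}). For the scalars this amounts to adding the finite shift of the mass matrix to $\mu_{ij}$. Equation~(\ref{two}) does not contain the two-loop terms with internal gauge bosons. In particular, gluonic corrections must be added separately.

\section{Derivation of the result}

\subsection{The Lagrangian in a constant gauge field}

In the gaugeless limit the gauge bosons are external fields. We work in Euclidean space and switch on a constant field $A_\mu$ along one generator, so that $\partial_\mu\to\partial_\mu+A_\mu\theta$ on scalars and $\partial_\mu\to\partial_\mu+iA_\mu t$ on fermions. The effective potential generates the one-particle-irreducible functions at zero momentum. At its minimum,
\begin{equation}
\cV_{\rm eff}(A)=\cV_{\rm eff}(0)+\tfrac12KA^2+o(A^2),
\end{equation}
where $K$ is the coefficient of $\delta_{\mu\nu}$ in the two-point function of $A_\mu$. The displacement of the minimum caused by $A_\mu$ does not affect $K$.

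The $Z^0$ couples to a combination of $\tau_3$ and the electric charge. The charge commutes with $\tau_3$ and is unbroken, so a constant field along it can be gauged away. Hence $G_{\rm CC}=G_F=1/(\sqrt2K_W)$ and $G_{\rm NC}=1/(\sqrt2K_Z)$, and
\begin{equation}
\Delta\rho=\sqrt2\,G_F(K_W-K_Z).
\end{equation}

We use bare fields, so that no wave-function counterterms occur. The tree-level term of $K$ is $|\theta\bar\varphi|^2=\sum_k|v_k|^2$. It is the same for both generators, whatever the values of the bare VEVs, and it drops out.

A second class of terms also drops out. We call a term \emph{local} if its loop function is a polynomial in the masses. Its sums over eigenstates are then matrix products. It is therefore an $SU(2)$-covariant quadratic form in the generator, polynomial in the VEVs and in the parameters of the Lagrangian. Since $K$ has mass dimension two, at most two VEVs (or shifts $\delta v$) occur, and these carry isospin at most one. The difference between $W$ and $Z$ selects the isospin-two part of the quadratic form. Therefore \emph{local terms do not contribute to $K_W-K_Z$}, whether they are finite or divergent.

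Let $P_x(p)=1/(p^2+x)$, $P_i=P_{z_i}$, $P_a=P_{x_a}$ and $N_a(p)=m_a-i\slashed p$. The inverse propagators are
\[
D^{-1}=(p-iA\theta)^2+{\rm diag}(z_i),\qquad S^{-1}=i\slashed p+i\slashed A\cT+\cM .
\]
The terms of first and second order in $A$ are
\begin{equation}
\begin{aligned}
D^{(1)}_{ij}&=2i\,p\cdot A\,\theta_{ij}P_iP_j,&
D^{(2)}_{ij}&=\theta_{il}\theta_{jl}P_iP_j\left\{4(p\cdot A)^2P_l-A^2\right\},\\
S^{(1)}_{ab}&=-i\cT_{ab}N_a\slashed AN_bP_aP_b,&
S^{(2)}_{ab}&=-\cT_{ac}\cT_{cb}N_a\slashed AN_c\slashed AN_bP_aP_bP_c .
\end{aligned}
\label{props}
\end{equation}

In a closed fermion loop, each mass or Yukawa vertex reverses the chirality and each gauge vertex preserves it. The trace over the doubled index performs exactly this sum over chiralities. We use an anticommuting $\gamma_5$. Traces containing $\gamma_5$ vanish, because only $A$ and two loop momenta are available. The chiral projector and the symmetry factor of the loop each supply a factor $1/2$, which we absorb by normalizing the Dirac trace to $\tr1=1$.

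\subsection{The Feynman diagrams}

The dimension is $d=4-2\epsilon$, and $\int_p$ denotes $16\pi^2\int d^dp/(2\pi)^d$ with the usual $\overline{\rm MS}$ scale factor. The coefficients of $\kappa$ and $\kappa^2$ in $\cV_{\rm eff}$ are
\begin{align}
\cV_1={}&\tfrac12\int_p\tr\ln D^{-1}-\int_p\tr\ln S^{-1},\label{V1}\\
\cV_2={}&\int_p\int_q\Big\{\tfrac18\lambda_{ijkl}D_{ij}(p)D_{kl}(q)
-\tfrac1{12}h_{ijk}h_{i'j'k'}D_{ii'}(p)D_{jj'}(q)D_{kk'}(-p-q)\nonumber\\
&\qquad+\tfrac12\tr\left(Y^iS(p)Y^jS(q)\right)D_{ij}(q-p)\Big\}
+\int_p\left\{\tfrac12\delta z_{ij}D_{ij}-\tr(\delta\cM\,S)\right\}.\label{V2}
\end{align}
Here $\kappa\,\delta z$ and $\kappa\,\delta\cM$ are the differences between the bare mass matrices at the true vacuum and the renormalized ones at the tree-level minimum. The one-loop scalar and fermion self-energies have the poles
\begin{gather*}
\frac\kappa\epsilon\left\{-\tfrac12\lambda_{ijkk}z_k-\tfrac12h_{ikn}h_{jkn}
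+Y^i_{ab}Y^j_{ba}\left(\tfrac12p^2+x_a+x_b+m_am_b\right)\right\},\\
-\frac\kappa\epsilon\,Y^i_{ae}Y^i_{eb}\left(m_e-\tfrac i2\slashed p\right).
\end{gather*}
Field renormalization has the effect of replacing $p^2$ by $-(z_i+z_j)/2$ and $i\slashed p$ by $-(m_a+m_b)/2$. Thus
\begin{align}
\delta z_{ij}&=h_{ijk}\delta v_k+\frac1\epsilon\Big\{\tfrac12\lambda_{ijkk}z_k+\tfrac12h_{ikn}h_{jkn}
-Y^i_{ab}Y^j_{ba}\Big(x_a+x_b+m_am_b-\frac{z_i+z_j}4\Big)\Big\},\nonumber\\
\delta\cM_{ab}&=\sigma_{ab}+\frac1\epsilon\,Y^i_{ae}Y^i_{eb}\Big(m_e+\frac{m_a+m_b}4\Big).
\label{ct}
\end{align}

At order $A^2$, equation~(\ref{V2}) contains five types of diagram. The two factors of $A$ may sit
\begin{description}
\item[\rm (a)] on one scalar line;
\item[\rm (b)] on two different scalar lines;
\item[\rm (c)] on one fermion line;
\item[\rm (d)] on two different fermion lines;
\item[\rm (e)] on a fermion line and on a scalar line.
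\end{description}
Under the integrals we may replace $A_\mu A_\nu$ by $A^2\delta_{\mu\nu}/d$. In the rest of this section,
\begin{equation}
\nu=4/d=1+\epsilon/2+O(\epsilon^2),\qquad \eta=1-\nu/2,
\end{equation}
and the polynomials~(\ref{poly}) are taken with this value of $\eta$.

\subsection{Computation of the loop integrals}

Let $\bJ(x)=\int_pP_x$, $\langle X\rangle=\int_p\int_qX\,P_x(p)P_y(q)P_z(p-q)$ and $\bI(x,y,z)=\langle1\rangle$. Let $\bL$ be~(\ref{L}) with bold functions. The identity
\[
2p\cdot q=P_x^{-1}+P_y^{-1}-P_z^{-1}-(x+y-z)
\]
gives
\begin{equation}
\langle2p\cdot q\rangle=-\bL,\qquad
\langle(2p\cdot q)^2\rangle=(x+y-z)\bL-2\{x\bJ(x)+y\bJ(y)\}\bJ(z).
\label{red}
\end{equation}
The last term is annihilated by a divided difference in both $x$ and $y$. If the third momentum is $p+q$, the first relation changes sign. Several propagators on one line are combined by
\begin{equation}
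P_aP_b=-[P_x]^x_{ab},\qquad P_aP_bP_c=[P_x]^x_{abc}.
\label{pf}
\end{equation}
Inside these brackets a factor $p^2$ may be replaced by $-x$, since $p^2P_x=1-xP_x$.

The poles of the basic integrals are known~\cite{FJJ,MR}:
\begin{equation}
\begin{aligned}
\bJ(x)&=J(x)-x/\epsilon,\\
\bI&=I+\frac{J(x)+J(y)+J(z)}\epsilon-\frac{x+y+z}2\Big(\frac1{\epsilon^2}+\frac1\epsilon\Big),\\
\bL&=L+\frac{xJ(x)+yJ(y)+(2x+2y-z)J(z)}\epsilon+\mbox{polynomial}.
\end{aligned}
\label{poles}
\end{equation}
The third line follows from the first two. In~(\ref{poles}), $J$ and $I$ include their terms of order $\epsilon$, and they tend to~(\ref{J}) and~(\ref{I}) as $\epsilon\to0$.

The expansion of~(\ref{V1}) contributes to $K/\kappa$ the amount
\[
\tfrac12\theta_{ij}^2\Big\{\bJ(z_i)+\bJ(z_j)-\nu\int_pp^2P_iP_j\Big\}
-|\cT_{ab}|^2\int_p(\eta p^2+m_am_b)P_aP_b .
\]
Equations~(\ref{pf}) and~(\ref{poles}) give $\nu\int_pp^2P_xP_y=\bJ(x)+\bJ(y)-F(x,y)+O(\epsilon)$. We thus obtain~(\ref{one}), plus the local term $|\cT_{ab}|^2(m_a-m_b)^2/(2\epsilon)$.

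\subsection{The contributions from diagrams of types (a) and (b)}

The terms of~(\ref{V2}) which contain $D^{(2)}$ add up to $\frac12\int_k\Pi_{ij}(k^2)D^{(2)}_{ij}(k)$, where
\begin{align}
\Pi_{ij}={}&\delta z_{ij}+\tfrac12\lambda_{ijnn}\bJ(z_n)
-\tfrac12h_{iln}h_{jln}\int_pP_l(p)P_n(q)\nonumber\\
&+Y^i_{ab}Y^j_{ba}\int_p(m_am_b-p\cdot q)P_a(p)P_b(q),\qquad q=p+k .
\end{align}
Put $\mathbf f_{ij}(z)=\int_k\Pi_{ij}P_z(k)$. By~(\ref{red}), this is~(\ref{f}) with bold functions and with $\mu_{ij}$ replaced by $\delta z_{ij}+\frac12\lambda_{ijnn}\bJ(z_n)$. Equations~(\ref{props}) and~(\ref{pf}) then give
\begin{equation}
K_{(a)}=\theta_{il}\theta_{jl}\left\{[\mathbf f_{ij}]^z_{ij}-\nu[z\mathbf f_{ij}]^z_{ijl}\right\}.
\label{Ka}
\end{equation}

The quartic vertex gives no diagram of type (b), since $D^{(1)}$ is odd in the momentum. In the diagram with two cubic vertices there are three ways to choose the two lines, and
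\[
D^{(1)}_{ii'}(p)D^{(1)}_{jj'}(q)\to-\nu A^2\,p\cdot q\;\theta_{ii'}\theta_{jj'}P_iP_{i'}P_jP_{j'} .
\]
Hence
\begin{equation}
K_{(b)}=\tfrac14\nu\,h_{ijk}h_{i'j'k}\theta_{ii'}\theta_{jj'}\left[\bL(x,y,z_k)\right]^{x,y}_{ii',jj'} .
\end{equation}

\subsection{The contributions from diagrams of types (c), (d) and (e)}

Averaging over the direction of $A$ gives $\slashed A\slashed p\slashed A\to-\eta A^2\slashed p$. Therefore
\[
N_a\slashed AN_c\slashed AN_b\to A^2(\alpha-i\beta\slashed p),\qquad x=-p^2 .
\]
The trace of this with $N_e(q)$ is $A^2(m_e\alpha-\beta\,p\cdot q)$. We add the two choices of fermion line and the insertion of $\delta\cM$, and find
\begin{equation}
K_{(c)}=\cT_{ac}\cT_{cb}\left[2\,\delta\cM_{ba}\alpha\bJ(x)
-Y^i_{be}Y^i_{ea}(2m_e\alpha\bI+\beta\bL)(x,x_e,z_i)\right]^x_{abc}.
\label{Kc}
\end{equation}

For the remaining two types we use
\[
N_a\slashed AN_b=(p^2+m_am_b)\slashed A-2\,p\cdot A\,\slashed p-im_b\slashed p\slashed A-im_a\slashed A\slashed p .
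\]
The averaged trace of this with $N_c(q)\slashed AN_e(q)$ is
\[
A^2\left\{\gamma+\nu(p\cdot q)^2+\big(\eta\,m_am_c+\eta\,m_bm_e-m_am_e-m_bm_c\big)\,p\cdot q\right\},
\]
with $x=-p^2$ and $y=-q^2$ in $\gamma$. Equation~(\ref{red}) gives
\begin{equation}
K_{(d)}=-\cT_{ab}Y^i_{bc}\cT_{ce}Y^i_{ea}\left[(\gamma\bI+\omega\bL)(x,y,z_i)\right]^{x,y}_{ab,ce}.
\end{equation}

In type (e) the two choices of fermion line contribute equally, because $D_{ji}(-k)=D_{ij}(k)$. With $k=q-p$, the average of $k\cdot A\,\tr\{N_a(p)\slashed AN_b(p)N_c(q)\}$ is
\[
-\frac{iA^2}d\left\{(p^2+m_am_b)k^2+\big(m_am_b+m_cm_a+m_cm_b-p^2\big)\,p\cdot k-2(p\cdot k)^2\right\}.
\]
We apply~(\ref{red}) with $p$ and $k$ as loop momenta and obtain
\begin{align}
K_{(e)}=-i\nu\,\theta_{ij}Y^i_{ca}\cT_{ab}Y^j_{bc}\Big[&z(x-m_am_b)\bI(x,z,x_c)\nonumber\\
&+\tfrac12\{(m_a+m_c)(m_b+m_c)-z\}\bL(x,z,x_c)\Big]^{x,z}_{ab,ij}.
\label{Ke}
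\end{align}

\subsection{Cancellation of the divergences}

We now insert~(\ref{ct}) and~(\ref{poles}) in~(\ref{Ka})--(\ref{Ke}). The terms without poles give lines~(\ref{2a})--(\ref{2e}), except for the last term of~(\ref{2a}). That term comes from the pole of $\mu_{ij}\bJ(z)$, which appears in~(\ref{Ka}) as $\mu_{ij}(\nu-1)/\epsilon\to\mu_{ij}/2$. Every other pole term is either local, and may be dropped, or a simple pole proportional to one function $J$. It remains to collect the latter.

In the terms quadratic in $h$, the pole $J(z)/\epsilon$ of type (a) is removed by $\delta z$. The other such poles of types (a) and (b) are annihilated by the divided differences.

In the Yukawa part of $\mathbf f_{ij}$, the non-local residue is
\[
\tfrac14\tr(Y^iY^j)\,(z_i+z_j-2z)J(z),
\]
up to terms independent of $z$. Inside the bracket of~(\ref{Kc}) it is
\[
\tfrac12Y^i_{be}Y^i_{ea}\Big\{\big((x-x_b)(\eta x-m_am_c)+(x-x_a)(\eta x-m_bm_c)\big)J(x)-4x\beta J(z_i)\Big\},
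\]
up to terms linear in $x$. Both are reduced with the identity $[(x-x_b)g]^x_{abc}=[g]^x_{ac}$. The residues of types (d) and (e) follow directly from~(\ref{poles}). In types (a) and (e) we also use~(\ref{inv}). To display the outcome, let $C_{ab}=[xJ]^x_{ab}$ and
\begin{gather*}
X_1=\tr(\cT^2Y^iY^i)J(z_i),\qquad X_2=\tr(\cT Y^i\cT Y^i)J(z_i),\\
X_3=\theta_{il}\theta_{jl}\tr(Y^iY^j)[zJ]^z_{il},\\
\{w\}_1=w_{ab}\cT_{ab}(\cT Y^iY^i)_{ba},\qquad \{w\}_2=w_{ab}\cT_{ab}(Y^i\cT Y^i)_{ba}.
\end{gather*}
Each type has a non-local pole $(R'+\nu R'')/\epsilon$, with
\[
\begin{array}{c|c|c}
\mbox{type}&R'&R''\\\hline
\mbox{(a)}&X_2-X_1&\frac12X_3\\[1mm]
\mbox{(c)}&2X_1+\{E\}_1&-X_1-\frac12\{C\}_1\\[1mm]
\mbox{(d)}&-X_2-2\{E\}_2&\{E+\frac12C\}_2\\[1mm]
\mbox{(e)}&0&-\frac12X_3+\{E-\frac12C\}_2-\{E-\frac12C\}_1
\end{array}
\]
The column $R'$ adds up to $R=X_1+\{E\}_1-2\{E\}_2$, and the column $R''$ adds up to $-R$. The total is $R(1-\nu)/\epsilon\to-R/2$. Thus the ultraviolet poles cancel, and they leave line~(\ref{2f}).

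Finally we consider the massless fields. Differentiating the invariance condition of $\cV$ twice gives
\[
h_{ijk}(\theta\bar\varphi)_k=(z_j-z_i)\theta_{ij}
\]
for any symmetry generator. Hence there is no cubic coupling among three Goldstone bosons. By power counting, only a diagram with such couplings could diverge when both loop momenta are small.

When a single momentum $p$ is small, $S^{(1)}$, $S^{(2)}$ and $D^{(1)}$ grow at most like $|p|^{-3}$, which is integrable. The same bound holds for $D^{(2)}_{ij}$, unless $i$ and $j$ are both Goldstone bosons, when it grows like $p^{-4}$. In that case, however, Goldstone's theorem gives $\Pi_{ij}(0)=0$, because $\Pi$ includes the tadpoles. Then $\Pi_{ij}=O(p^2\ln p^2)$ and the integral converges. Equivalently, the terms $z\ln z$ cancel in~(\ref{f}), so that $f_{ij}$ is differentiable at zero. The same mechanism is known for the effective potential~\cite{IR}. All the massless limits in~(\ref{two}) therefore exist and equal the massless integrals. This establishes equations~(\ref{rho})--(\ref{two}).

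\section{The SM and the CP-violating 2HDM}

At equal masses, the divided differences are evaluated with the differential equation~\cite{FJJ,MR}
\begin{align}
\Delta\,\frac{\partial I}{\partial x}={}&(x-y-z)\{I-J(x)-J(y)-J(z)+x+y+z\}-2J(y)J(z)\nonumber\\
&+\{(x-y+z)J(y)+(x+y-z)J(z)\}J(x)/x .
\label{ode}
\end{align}
Subscripts $x,y,z$ on $I$ and $L$ will denote derivatives.

\subsection{The SM}

We keep only the top-quark Yukawa coupling. The doubled fermion space splits into six blocks which contribute equally. Each has the basis $(t_L\pm t_R)/\sqrt2$, $b_L$, with $m_a=\pm m_t,\,0$. The purely scalar terms cancel by custodial symmetry.

Set $m_t=Q=1$ and $r=m_h^2$, and abbreviate $j=J(r)$, $I_0=I(0,1,r)$, $I_1=I(1,1,r)$ and $c_0=5/2+\pi^2/6$. Derivatives are taken at $(1,1,r)$. The contributions to $K^{(2)}_W-K^{(2)}_Z$, in units of $6m_t^4/v^2$, are
\begin{align*}
\mbox{(\ref{2a})}:&\quad 2c_0-8-I_1+\{j-c_0+(r-1)I_0\}/r,\\
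\mbox{(\ref{2c}) without $\sigma$}:&\quad \tfrac12\{c_0-8+(r-1)(I_1-I_0)-rI_x+(r-4)I_{xx}\},\\
\mbox{(\ref{2d})}:&\quad 4-2c_0-2I_x+\tfrac12(r-4)I_{xy},\\
\mbox{(\ref{2e})}:&\quad c_0-1-j+(r-3)I_1-(r-4)I_x\\
&\qquad+\{2j-2c_0-(r-1)(r-2)I_0\}/r,\\
\mbox{(\ref{2f})}:&\quad 1 .
\end{align*}
The one-loop difference is $3m_t^2$. Its conversion to the pole mass cancels the $\sigma$ term and adds $-\frac12\{(r-4)B(1;1,r)+j\}$, where
\[
B(x;y,z)=-\int_0^1du\,\ln\frac{|uy+(1-u)z-u(1-u)x|}{Q^2}.
\]
Equation~(\ref{ode}) gives
\begin{gather*}
(r-4)I_x=2j-3-r-I_1,\qquad r(r-4)I_{xy}=rI_x-I_1-5-2r,\\
r(r-4)I_{xx}=rI_x+I_1+5-r-rj .
\end{gather*}
Adding everything, we find $\Delta\rho=3x_t(1+x_t\rho^{(2)})$ with $x_t=\sqrt2G_F\kappa m_t^2$. For $r=4\sin^2(\phi/2)<4$,
\begin{align}
\rho^{(2)}={}&25-4r+\frac{r^2-12r-12}2\ln r+\frac{r-2}{2r}\,\pi^2
-\frac3r(r-1)^2(r-2)\,{\rm Li}_2(1-r)\nonumber\\
&+\frac{r-4}2\sqrt{r(4-r)}\,(\pi-\phi)-6(r^2-6r+10)\sqrt{\frac r{4-r}}\,{\rm Cl}_2(\phi),
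\end{align}
where ${\rm Cl}_2$ is the Clausen function. This is the known result~\cite{barbieri,FTJ}. As $r\to0$ the six contributions tend to $0$, $-3/2$, $3-2c_0$, $18-4c_0$, $1$ and $4$. Twice their sum is $19-2\pi^2$, as found in~\cite{BH}.

\subsection{The aligned 2HDM with a complex coupling}

In the Higgs basis only $\phi_1$ has a VEV. We assume alignment, so that the two doublets do not mix. We choose the phase of
\[
\phi_2=\begin{pmatrix}H^+\\(H_1+iH_2)/\sqrt2\end{pmatrix}
\]
so that $H_1$ and $H_2$ are mass eigenstates. The squared pole masses are $z_+$, $z_1$ and $z_2$, and the three neutral scalars have distinct masses. The potential may contain
\begin{equation}
\phi_2^\dagger\phi_2\left(Z_7\,\phi_1^\dagger\phi_2+{\rm H.c.}\right),
\end{equation}
which violates CP if $Z_7^2$ is not real. The one-loop $\Delta\rho$ does not depend on $Z_7$~\cite{KM}. We now find the dependence of the scalar contribution on $Z_7$ at two loops.

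Among the four real components of $\phi_2$, the cubic couplings are
\[
h_{ijk}=g_i\delta_{jk}+g_j\delta_{ik}+g_k\delta_{ij},\qquad
g=v\,({\rm Re}\,Z_7,\,-{\rm Im}\,Z_7,\,0,\,0).
\]
No other cubic coupling contains $Z_7$. Each generator groups these four fields into two pairs. The generator $Z$ pairs $H_1$ with $H_2$, while $W$ pairs each of them with one component of $H^+$. It follows that only $i=j$ occurs in~(\ref{2a}). It also follows that there is no interference between $g_1$ and $g_2$, nor between $g$ and the other cubic couplings. The use of pole masses replaces $\mu_{ii}$ by $\frac12h_{ikn}^2B(z_i;z_k,z_n)$.

Let $G(x,u;y,z)$ be the second divided difference of
\[
w\{I(w,y,z)-B(x;y,z)J(w)\}
\]
at $w=x,x,u$. Let $\Lambda(x,y;z)$ be the divided difference of $L(w,w',z)$ at $w=x,y$ and at $w'=x,y$. Suppose that $g$ points along a field of squared mass $x$, that its partner has squared mass $y$, and that the other pair has squared masses $u$ and $w$. Then~(\ref{2b}) and the middle term of~(\ref{2a}) give $g^2\Phi$, where
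\begin{align}
\Phi(x,y;u,w)={}&\tfrac12\{9G(x,y;x,x)+G(x,y;y,y)+G(x,y;u,u)+G(x,y;w,w)\}\nonumber\\
&+G(y,x;x,y)+G(u,w;x,u)+G(w,u;x,w)\nonumber\\
&+\tfrac12\{3\Lambda(x,y;x)-\Lambda(x,y;y)+\Lambda(u,w;x)\}.
\end{align}
The part of $\Delta\rho$ which depends on $Z_7$ is therefore
\begin{align}
\Delta\rho_7={}&\kappa^2({\rm Re}\,Z_7)^2\{\Phi(z_1,z_+;z_2,z_+)-\Phi(z_1,z_2;z_+,z_+)\}\nonumber\\
&+\kappa^2({\rm Im}\,Z_7)^2\{\Phi(z_2,z_+;z_1,z_+)-\Phi(z_2,z_1;z_+,z_+)\}.
\label{Z7}
\end{align}
For real $Z_7$ this vanishes at $z_2=z_+$ but not at $z_1=z_+$. The same behaviour is reported in~\cite{HH}; we have not made a numerical comparison with that work.

For small splittings we need $(\partial_u-\partial_y)\Phi$ at equal masses. Setting those masses and $Q$ to one,
\[
(\partial_u-\partial_y)\Phi=-\tfrac56\left(3I_{xx}+I_{xxx}-2B\right)+\tfrac12\left(L_{xyz}-L_{xxy}\right).
\]
Here $B=2-\pi/\sqrt3$ and $I=s-15/2$, with $s=2\sqrt3\,{\rm Cl}_2(\pi/3)$. Equation~(\ref{ode}) gives $I_{xx}=1-4s/9$, $I_{xxx}=4s/9-4/3$ and $L_{xyz}=L_{xxy}=2/3$. To first order in the splittings,
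\begin{gather}
\Delta\rho_7=\frac{c_7}{(16\pi^2)^2}\,
\frac{({\rm Re}\,Z_7)^2(z_2-z_+)+({\rm Im}\,Z_7)^2(z_1-z_+)}{z_+},\\
c_7=\frac{35}{18}-\frac{5\pi}{3\sqrt3}+\frac{40}{9\sqrt3}\,{\rm Cl}_2\Big(\frac\pi3\Big)\simeq1.53 .
\end{gather}
This is linear in the splittings, whereas the one-loop term is quadratic in them.

A common way to satisfy the bound on $T$ is to set $z_2=z_+$. The one-loop contribution of $\phi_2$ then vanishes. So do all the scalar two-loop terms without ${\rm Im}\,Z_7$, because the rest of the potential is custodially symmetric~\cite{PV}. The second line of~(\ref{Z7}) is then the entire scalar contribution in the gaugeless limit. For a small splitting it equals $6.1\times10^{-5}\,({\rm Im}\,Z_7)^2(z_1-z_+)/z_+$.

\section{Summary}

Equations~(\ref{rho})--(\ref{two}) give $\Delta\rho$ through two loops, in the gaugeless limit, for renormalizable electroweak models in which only doublets and singlets have VEVs and every massless scalar is a Goldstone boson. They carry the general formula of~\cite{GLOO} to the next order. They also remove the restrictions of~\cite{HH} on the number of scalars, on their mixing, on CP and on the Yukawa couplings. The inputs are the masses, the couplings and the generators in the mass basis, and only one two-loop integral is needed. We have shown that the result is finite, recovered from it the SM correction for arbitrary Higgs mass, and obtained the two-loop dependence of $\Delta\rho$ on the complex coupling $Z_7$ of the aligned 2HDM.

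\begin{thebibliography}{99}
\bibitem{veltman} D.A.~Ross and M.~Veltman, Nucl.\ Phys.\ B 95 (1975) 135; M.~Veltman, Nucl.\ Phys.\ B 123 (1977) 89.
\bibitem{GLOO} W.~Grimus, L.~Lavoura, O.M.~Ogreid and P.~Osland, J.\ Phys.\ G 35 (2008) 075001 [arXiv:0711.4022].
\bibitem{GLOO2} W.~Grimus, L.~Lavoura, O.M.~Ogreid and P.~Osland, Nucl.\ Phys.\ B 801 (2008) 81.
\bibitem{AJL} F.~Albergaria, D.~Jur\v{c}iukonis and L.~Lavoura, \emph{The oblique parameters from arbitrary new fermions}, arXiv:2312.09099.
\bibitem{KM} S.~Kanemura and Y.~Mura, arXiv:2408.06863.
\bibitem{BH} J.J.~van der Bij and F.~Hoogeveen, Nucl.\ Phys.\ B 283 (1987) 477.
\bibitem{barbieri} R.~Barbieri, M.~Beccaria, P.~Ciafaloni, G.~Curci and A.~Vicer\'e, Nucl.\ Phys.\ B 409 (1993) 105.
\bibitem{FTJ} J.~Fleischer, O.V.~Tarasov and F.~Jegerlehner, Phys.\ Lett.\ B 319 (1993) 249.
\bibitem{MSSM} J.~Haestier, S.~Heinemeyer, D.~St\"ockinger and G.~Weiglein, hep-ph/0508139.
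\bibitem{NMSSM} T.N.~Dao, M.~Gabelmann and M.~M\"uhlleitner, arXiv:2308.04059.
\bibitem{HH} S.~Hessenberger and W.~Hollik, Eur.\ Phys.\ J.\ C 77 (2017) 178 [arXiv:1607.04610]; arXiv:2207.03845.
\bibitem{HMS} U.~Haisch, S.~Martellini and B.A.~Stefanek, arXiv:2611.15807.
\bibitem{martin} S.P.~Martin, Phys.\ Rev.\ D 65 (2002) 116003 [hep-ph/0111209].
\bibitem{self} S.P.~Martin, hep-ph/0312092; M.D.~Goodsell and S.~Pa{\ss}ehr, arXiv:1910.02094.
\bibitem{lytel} R.S.~Lytel, Phys.\ Rev.\ D 22 (1980) 505.
\bibitem{FBJ} M.E.~Fisher, M.N.~Barber and D.~Jasnow, Phys.\ Rev.\ A 8 (1973) 1111.
\bibitem{JO} I.~Jack and H.~Osborn, Nucl.\ Phys.\ B 343 (1990) 647.
\bibitem{FJJ} C.~Ford, I.~Jack and D.R.T.~Jones, Nucl.\ Phys.\ B 387 (1992) 373; erratum B 504 (1997) 551.
\bibitem{MR} S.P.~Martin, hep-ph/0307101; S.P.~Martin and D.G.~Robertson, arXiv:1610.07720.
\bibitem{IR} S.P.~Martin, arXiv:1406.2355; J.~Elias-Mir\'o, J.R.~Espinosa and T.~Konstandin, arXiv:1406.2652.
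\bibitem{PV} A.~Pomarol and R.~Vega, Nucl.\ Phys.\ B 413 (1994) 3; H.E.~Haber and D.~O'Neil, arXiv:1011.6188.
\end{thebibliography}

\end{document}
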